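\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pol}{\mathcal{P}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
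\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{On the height of class functions on modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the size of the generalised class polynomials of Houben and Streng on modular curves of arbitrary genus and Mordell--Weil rank. The asymptotic formula that they expected holds for a set of discriminants of density one. This gives arbitrarily large reduction factors, whereas those of modular functions are bounded by $100.83$. The formula can fail for infinitely many discriminants, but it holds for all of them once auxiliary zeros are allowed in a fixed finite set. The proofs rely on a form of Gelfond's inequality on curves and on the modularity of Heegner divisors.
\end{abstract}

\maketitle

\section{Introduction}

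Complex multiplication provides explicit generators for class fields of imaginary quadratic fields, and is the main tool for constructing elliptic curves with a prescribed number of points over a finite field. Let $\OO_D$ be the order of discriminant $D<0$, with class number $h_D$ and fraction field $K$. The Hilbert class polynomial $H_D \in \Z[T]$ has as its roots the $h_D$ values of $j$ at the points $\tau$ of discriminant $D$. Its coefficients are very large, so in practice $j$ is replaced by another modular function. Asymptotically, this divides the logarithmic height $\hgt(H_D)$ by a constant, the \emph{reduction factor} of the function \cite{EM02}. Weber's functions have reduction factor $72$. Br\"oker and Stevenhagen \cite{BS08} deduced from a gonality bound that no modular function can exceed $100.83$.

Houben and Streng \cite{HS22} proposed to get around this obstruction by replacing the projective line with a modular curve $C$ over $\Q$. Let $\psi$ be the map from the upper half-plane to $C(\C)$, and let $r(C)$ be the ratio of the degrees of $j$ and $\psi$ (see Section~\ref{sec: class} for the precise definitions). We call $\tau$ a \emph{class point} if $\psi(\tau)$ is defined over $K(j(\tau))$. The conjugates of $\psi(\tau)$ over $K$ then form a divisor $Z_\tau$ whose degree $n$ divides $h_D$. We say that $\tau$ is \emph{real} if $Z_\tau$ is defined over $\Q$. Given a base point $\infty \in C(\Q)$, the \emph{class function} $F_\tau$ is the function which is regular outside $\infty$, vanishes on $Z_\tau$, and has least possible degree. Its expansion in a monomial basis is the generalised class polynomial, and we write $\hgt(F_\tau)$ for the height of its coefficients. The expected formula is
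\begin{equation} \label{eq expected}
\hgt(F_\tau) \sim \frac{B_\tau}{r(C)} \quad (D \to -\infty), \qquad \textrm{where } B_\tau = \frac{n}{h_D} \hgt(H_D).
\end{equation}
In the usual case $n=h_D$, it says that the reduction factor is $r(C)$.

For real class points, Houben and Streng proved \eqref{eq expected} for elliptic curves and certain hyperelliptic curves, assuming that the Jacobian $J$ of $C$ has finitely many rational points \cite[Theorems 3.7 and 7.5]{HS22}. Their examples reach $r(C)=72$. They expected an analogue for general modular curves, and left this as an open problem \cite[Remark 7.6]{HS22}. They pointed out that it would give arbitrarily large reduction factors, and that the Fricke quotient $X_0^+(239)$ already has $r(C)=120$. In this article, we solve this problem. Our first result is the following.

\begin{theorem} \label{thm density}
Let $C$ be a modular curve and let $\infty$ be a rational cusp of $C$. There is a set of negative discriminants of density one such that \eqref{eq expected} holds for the real class points with discriminant in this set. If $J(\Q)$ is finite, then \eqref{eq expected} holds for all real class points, and $\infty$ may be any rational point.
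\end{theorem}

For example, if $N$ is prime, then $X_0^+(N)$ has reduction factor $(N+1)/2$ for almost all $D$ such that $(\frac DN)=1$. Behind Theorem \ref{thm density} is an estimate valid for every class point, real or not. Let $y_\tau$ be the class of $Z_\tau - n \infty$ in $J(\Qb) \otimes \R$, and let $\|y_\tau\|^2$ be its N\'eron--Tate height.

\begin{theorem} \label{thm formula}
Let $C$ be a modular curve and $\infty \in C(\Q)$. There are constants $c_1,c_2>0$ such that, for all class points $\tau$ with $D \to -\infty$,
\begin{equation*}
c_1 \|y_\tau\|^2 - o(B_\tau) \leqslant \hgt(F_\tau) - \frac{B_\tau}{r(C)} \leqslant c_2 \|y_\tau\|^2 + o(B_\tau).
\end{equation*}
Thus \eqref{eq expected} holds along a sequence if and only if $\|y_\tau\|^2 = o(B_\tau)$ along this sequence.
\end{theorem}

The exceptional discriminants in Theorem \ref{thm density} cannot be removed. We show in Theorem~\ref{thm large} that on $X_0^+(N)$, a single Heegner divisor of infinite order forces the ratio $\hgt(F_\tau)/\hgt(H_D)$ to be unbounded. This happens for $N=239$. The cause is the minimality required in the definition of $F_\tau$. After relaxing it, we obtain the expected height for every discriminant (Theorem~\ref{thm auxiliary}). This has the following consequence.

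\begin{theorem} \label{thm all}
Let $p$ be an odd prime. Every fundamental discriminant $D<0$ has a real class point $\tau$ on $X_0^+(p)$ or on the non-split Cartan curve $X_{\mathrm{ns}}^+(p)$. As $D \to -\infty$, there is a non-zero function $G_\tau$ on this curve, defined over $\Q$ and vanishing on $Z_\tau$, with at most $(1+o(1))h_D$ coefficients and
\begin{equation*}
\hgt(G_\tau) \leqslant \Bigl(\frac{2}{p+1} + o(1)\Bigr) \hgt(H_D).
\end{equation*}
The other zeros of $G_\tau$ lie in a finite set which depends only on $p$.
\end{theorem}

Let us describe the method. Two difficulties are identified in \cite[Remark 7.6]{HS22}. The first is to bound the coefficients of a function in terms of its zeros without a hyperelliptic equation. We do this by showing that, at every place, the branches of the function over $\PP^1$ have comparable sizes. The second is to bound $y_\tau$. Here we observe that, in full level $M$, the Galois orbit of a CM point is cut out by a single congruence on binary quadratic forms. The Gross--Kohnen--Zagier theorem, in the form given by Borcherds, then expresses $y_\tau$ through coefficients of cusp forms of weight $3/2$. It follows that $\|y_\tau\|^2$ is $O(\sqrt{|D|})$ on average, which is slightly smaller than the typical size of $\hgt(H_D)$.

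\subsection{Overview}
Section \ref{sec: heights} compares the height of a function on a curve with the heights of its zeros. We deduce Theorem \ref{thm formula} in Section \ref{sec: class}, and prove Theorem \ref{thm density} in Section~\ref{sec: average}. The counterexamples to \eqref{eq expected} are constructed in Section \ref{sec: large}, and the functions $G_\tau$ in Section~\ref{sec: auxiliary}. Section \ref{sec: perspectives} lists some remaining questions. The curve $X_0^+(239)$ serves as a running example. The curve $C$ and its basis of functions are fixed throughout, and all implied constants may depend on them.

\section{Heights of functions on a curve} \label{sec: heights}

In this section, $C$ is any smooth projective geometrically connected curve of genus $g$ over $\Q$. We denote by $\hgt$ the absolute logarithmic Weil height on projective space.

Fix a non-constant function $x \in \Q(C)$, with degree $d$ and polar divisor $\pol$. The ring $R$ of functions regular outside $\pol$ is free over $\Q[x]$, and we fix a basis $b_1,\ldots,b_d$. Every $F \in R \otimes \Qb$ has a unique expansion
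\begin{equation*}
F = \sum_{k=1}^d A_k(x) b_k \qquad (A_k \in \Qb[x]).
\end{equation*}

\begin{definition}
The \emph{coefficients} of $F$ are those of $A_1,\ldots,A_d$. If $F \neq 0$, then $\hgt(F)$ is the height of the projective point which they define.
\end{definition}

If the coefficients are coprime integers, then $\hgt(F)$ is the logarithm of the largest of their absolute values. For a Weierstrass equation in $x,y$, the choice $(b_1,b_2)=(1,y)$ gives the usual basis $x^i, x^iy$.

Let $\Nm$ and $\Tr$ be the norm and trace along $x \colon C \to \PP^1$, and let $(b_k^*)$ be the dual basis of $(b_k)$ for the trace. We have
\begin{equation} \label{eq dual}
A_k = \Tr(F b_k^*).
\end{equation}
If $F$ lies in the Riemann--Roch space $L(\ell \pol)$, then $F/x^\ell$ is regular above $x=\infty$, so that
\begin{equation} \label{eq degree}
\deg A_k \leqslant \ell + O(1).
\end{equation}

The next proposition is classical for $C=\PP^1$ \cite[Section 1.6]{BG06}.

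\begin{proposition} \label{pro gelfond}
Let $F \in R \otimes \Qb$ be non-zero, with zeros $Q_1,\ldots,Q_m$ on $C$, counted with multiplicity. Then
\begin{equation*}
\hgt(F) = \frac1d \sum_{i=1}^m \hgt(x(Q_i)) + O(m+1).
\end{equation*}
\end{proposition}

We will use the following factorisation, which is the one underlying Miller's algorithm \cite{Mil04}.

\begin{lemma} \label{lem factor}
Over an algebraically closed field containing $\Q$, every function $F$ of degree $m \geqslant 1$ on $C$ is a product of $m$ quotients $s_i/t_i$, with $s_i,t_i \in L((2g+1)\pol)$.
\end{lemma}

\begin{proof}
Write $\dv F = \sum_{i=1}^m (Q_i-Q_i')$, and fix an effective divisor $E_0$ of degree $g$. By Riemann--Roch, there are effective divisors $E_i \sim E_{i-1}+Q_i-Q'_i$ for $1 \leqslant i \leqslant m$, and we may take $E_m=E_0$. Let $f_i$ have divisor $E_{i-1}+Q_i-Q'_i-E_i$. After scaling $f_1$, we have $F = f_1 \cdots f_m$. The divisor $(2g+1)\pol - Q_i' - E_i$ has degree at least $g$, so its Riemann--Roch space contains some $t_i \neq 0$. Put $s_i = f_it_i$.
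\end{proof}

\begin{proof}[Proof of Proposition \ref{pro gelfond}]
The roots of the polynomial $\Nm F$ are the finite values among the $x(Q_i)$. Hence $\hgt(\Nm F) = \sum_i \hgt(x(Q_i)) + O(m)$, and we must compare $\hgt(\Nm F)$ with $d \hgt(F)$.

For $p \leqslant \infty$ and $F \in R \otimes \C_p$, let $|F|_p$ be the largest absolute value of a coefficient of $F$. We use the same notation for polynomials in $x$. It suffices to find constants $c_p \geqslant 0$, almost all zero, such that
\begin{equation} \label{eq local}
\bigl| \log |\Nm F|_p - d \log |F|_p \bigr| \leqslant c_p (m+1)
\end{equation}
for every non-zero $F \in R \otimes \C_p$ of degree $m$. Indeed, we may then average over the embeddings into $\C_p$ of a number field containing the coefficients, and sum over $p$.

For a suitable integer $S$, the module $R_0 = \bigoplus_k \Z[1/S][x] \, b_k$ is a subring of $R$. Since $C$ is geometrically integral, $R_0 \otimes \overline{\mathbf{F}}_p$ is a domain for almost all $p$, by the Bertini--Noether theorem. For such $p$, suppose that $|F|_p=1$. Multiplication by the reduction of $F$ is injective, so its determinant is non-zero. This means that $|\Nm F|_p=1$, and \eqref{eq local} holds with $c_p=0$.

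Now fix any place $p$. The norm $\Nm F$ is a fixed form of degree $d$ in $A_1,\ldots,A_d$, with coefficients in $\Q[x]$. Using \eqref{eq degree} with $\ell=m$, we get $|\Nm F|_p \ll (m+1)^d |F|_p^d$. It remains to bound $|F|_p$ from above.

Assume first that $p$ is finite. Let $w,w'$ run through the finitely many extensions to $\C_p(C)$ of the Gauss absolute value of $\C_p(x)$. They induce equivalent norms on the finite-dimensional $\C_p$-vector space $L((2g+1)\pol) \otimes \C_p$, say $|s|_w \leqslant c |s|_{w'}$ with $c \geqslant 1$. Lemma \ref{lem factor} gives $|F|_w \leqslant c^{2m} |F|_{w'}$. By \eqref{eq dual},
\begin{equation*}
|F|_p \ll \max_w |F|_w \leqslant c^{2m} \min_w |F|_w \leqslant c^{2m} |\Nm F|_p^{1/d},
\end{equation*}
as required.

Assume finally that $p=\infty$. Let $\nu_0$ be a smooth probability measure supported in the disc $|x| \leqslant 1$, and put $\nu = \frac1d x^* \nu_0$. Let $\mathcal{G}(P,Q)$ be the Green function of a smooth volume form on $C(\C)$, with singularity $\log|P-Q|$ on the diagonal. It is bounded above, and $\int \mathcal{G}(\cdot,Q) \, \nu$ is bounded independently of $Q$. If $Q_1',\ldots,Q_m'$ are the poles of $F$, then
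\begin{equation*}
\log |F(P)| = \sum_{i=1}^m \bigl( \mathcal{G}(P,Q_i) - \mathcal{G}(P,Q_i') \bigr) + \kappa
\end{equation*}
for a constant $\kappa$, because $C(\C)$ is connected. Integrating against $\nu$ gives
\begin{equation*}
\kappa = \frac1d \int \log |\Nm F| \, \nu_0 + O(m) \leqslant \frac1d \log |\Nm F|_\infty + O(m+1).
\end{equation*}
The points $Q_i'$ lie in the support of $\pol$, so $\mathcal{G}(P,Q_i')$ is bounded on the compact set $|x(P)| \leqslant 2$. On this set, we therefore have $\log|F(P)| \leqslant \frac1d \log |\Nm F|_\infty + O(m+1)$. Choose $\rho \in [1,2]$ such that no $b_k^*$ has a pole above the circle $|x|=\rho$. By \eqref{eq dual}, the same bound holds for $\log|A_k|$ on this circle. Cauchy's inequality then bounds the coefficients of $A_k$, which proves \eqref{eq local}.
\end{proof}

\begin{remark}
Geometric connectedness is essential. In $\Q(\sqrt2)[x]$, the powers of $3+2\sqrt2$ have norm $1$ and unbounded coefficients in the basis $(1,\sqrt2)$.
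\end{remark}

For a divisor $Z$ on $C$ over $\Qb$, we put
\begin{equation*}
y(Z) = \Bigl[Z - \frac{\deg Z}{d} \pol\Bigr] \in J(\Qb) \otimes \R.
\end{equation*}
We equip this space with the N\'eron--Tate norm $\|\cdot\|$ of the principal polarisation, which is invariant under $\Gal(\Qb/\Q)$. Since $Q \mapsto [dQ-\pol]$ is a morphism from $C$ to $J$ and $\pol$ is ample, we have
\begin{equation} \label{eq point}
\|y(Q)\|^2 \ll 1 + \hgt(x(Q)) \qquad (Q \in C(\Qb)).
\end{equation}

\begin{lemma} \label{lem residual}
Let $E = Q_1+\cdots+Q_k$ be an effective divisor over $\Qb$, with $k \leqslant g$ and $\dim L(E)=1$. Then
\begin{equation*}
1 + \sum_{i=1}^k \hgt(x(Q_i)) \asymp 1 + \|y(E)\|^2.
\end{equation*}
\end{lemma}

\begin{proof}
The left-hand side dominates the right-hand side by \eqref{eq point} and the triangle inequality. For the converse, note that $\sum_i \hgt(x(Q_i))$ is a Weil height on $\Sym^k C$, attached to the finite map $\Sym^k C \to \Sym^k \PP^1 = \PP^k$. Consider the morphism $\pi \colon \Sym^k C \to J$ sending $E$ to $[dE-k\pol]$, and its Stein factorisation $\Sym^k C \to V \to J$. Let $U$ be the open set of points which are isolated in their fibre under $\pi$. The hypothesis says that $E \in U$. By Zariski's main theorem, $U$ maps isomorphically onto an open subset of $V$. The inverse is a morphism on this subset, so the height of $E$ is $O(1+\hgt_V)$, where $\hgt_V \geqslant 0$ is an ample height of its image in $V$. As $V \to J$ is finite, we may take $\hgt_V = \|\pi(E)\|^2 = d^2\|y(E)\|^2$.
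\end{proof}

\section{The height of a class function} \label{sec: class}

We now specialise to modular curves. For $M \geqslant 3$, let $X(M)$ be the compactified moduli curve over $\Q$ of elliptic curves with a basis of their $M$-torsion. It has $\varphi(M)$ geometric components, permuted transitively by $\Gal(\Qb/\Q)$. The map
\begin{equation*}
\tau \mapsto (E_\tau, \tau/M, 1/M), \qquad E_\tau = \C/(\Z\tau+\Z),
\end{equation*}
on the upper half-plane $\h$ identifies one of them with $X = \Gamma(M) \backslash (\h \cup \PP^1(\Q))$.

\begin{definition}
A \emph{modular curve} is a smooth projective geometrically connected curve $C$ over $\Q$, together with a non-constant $\Q$-morphism $\psi \colon X(M) \to C$ for some $M$. Its \emph{cusps} are the points of $\psi(\PP^1(\Q))$. We put $r(C) = \deg(j|_X)/\deg(\psi|_X)$.
\end{definition}

We fix $x$ and $b_1,\ldots,b_d$ as in Section \ref{sec: heights}. The discriminant of an imaginary quadratic point $\tau \in \h$ is that of $\End(E_\tau)$. Class points, real class points, $Z_\tau$, $n$ and $B_\tau$ are defined as in the introduction, and we put $y_\tau = y(Z_\tau)$. We discard the finitely many discriminants for which some $Z_\tau$ meets $\pol$.

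The following comparison is standard. It is used in \cite{EM02, HS22} for class invariants and in \cite{Tem11} for Heegner points.

\begin{lemma} \label{lem main term}
For class points $\tau$ with $D \to -\infty$, we have $n \gg h_D$, $\hgt(j(\tau)) \to \infty$, and
\begin{equation*}
B_\tau \sim n \hgt(j(\tau)), \qquad \frac nd \hgt\bigl(x(\psi(\tau))\bigr) \sim \frac{B_\tau}{r(C)}.
\end{equation*}
In particular $n = o(B_\tau)$.
\end{lemma}

\begin{proof}
The point of $X(M)$ defined by $\tau$ has at least $[K(j(\tau)):K]=h_D$ conjugates over $K$. The fibres of $\psi$ have bounded size, so $n \gg h_D$. For every order, one has $\hgt(j(\tau)) \geqslant c\log|D| - O(1)$ with an absolute constant $c>0$ \cite[Section 4]{BHK20}. Since $\hgt(H_D) = h_D(\hgt(j(\tau))+O(1))$, the first equivalence follows. The functions $x \circ \psi$ and $j$ on $X$ have degrees in the ratio $d/r(C)$. Their heights are asymptotically in the same ratio \cite[Proposition B.3.5]{HS00}, which gives the second equivalence.
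\end{proof}

Whenever we consider $F_\tau$, we take for $x$ a function whose only pole is the rational point $\infty$. Then $\pol = d\infty$ and $y_\tau = [Z_\tau - n\infty]$.

\begin{definition}
Let $m$ be the least integer such that $L(m\infty - Z_\tau) \neq 0$. This space has dimension $1$, and the class function $F_\tau \in R \otimes K$ is any generator.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm formula}]
We have $\dv F_\tau = Z_\tau + E - m\infty$ with $E$ effective. By Riemann--Roch and the minimality of $m$, the divisor $E$ has degree at most $g$, does not contain $\infty$, and satisfies $\dim L(E)=1$. Moreover $y(E)=-y_\tau$. The points of $Z_\tau$ are conjugate, so Proposition \ref{pro gelfond} gives
\begin{equation*}
\hgt(F_\tau) = \frac nd \hgt\bigl(x(\psi(\tau))\bigr) + \frac1d \sum_{Q \in E} \hgt(x(Q)) + O(n).
\end{equation*}
Apply Lemma \ref{lem main term} to the first and last terms, and Lemma \ref{lem residual} to the middle one.
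\end{proof}

\begin{example} \label{ex heegner}
Let $N$ be prime and let $C=X_0^+(N)$ be the quotient of $X_0(N)$ by the Fricke involution $w$. It has a single cusp $\infty$, and $r(C)=(N+1)/2$. Suppose that $(\frac DN)=1$, and write $N\OO_D = \mathfrak{n}\bar{\mathfrak{n}}$. The $h_D$ points $(A,A[\mathfrak{n}])$, where $A$ runs through the complex elliptic curves with endomorphism ring $\OO_D \subset \C$, are defined over the ring class field and form one orbit over $K$ \cite{Gro84}. Both $w$ and complex conjugation send this orbit to the disjoint orbit attached to $\bar{\mathfrak{n}}$. We thus get a real class point with $n=h_D$, and we write $Z_D$, $y_D$, $F_D$ for the associated objects.

Our running example is $N=239$. This curve has genus $3$, and Theorem \ref{thm formula} reads
\begin{equation*}
\hgt(F_D) = \Bigl(\frac1{120}+o(1)\Bigr) \hgt(H_D) + O(\|y_D\|^2).
\end{equation*}
\end{example}

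\section{Traces of CM points on average} \label{sec: average}

In this section, we assume that the poles of $x$ are cusps. Let $Y_D$ be the maximum of $\|y_\tau\|$ over the real class points of discriminant $D$, with $Y_D=0$ if there are none. Our aim is to prove the following bounds.

\begin{proposition} \label{pro average}
We have $\sum_{|D| \leqslant T} Y_D^2 \ll T^{3/2}$. For fundamental $D$, we also have $Y_D \ll_\varepsilon |D|^{1/2-1/28+\varepsilon}$.
\end{proposition}

\subsection{Heegner divisors of full level}

Let $\Lambda$ be the lattice of integral binary quadratic forms $[a,b,c]$, and let
\begin{equation*}
\Lambda_M = \{[a,b,c] \in \Lambda : a \equiv c \equiv 0 \bmod M, \ b \equiv 0 \bmod 2M\}.
\end{equation*}
For the quadratic form $(b^2-4ac)/4M$, the lattice $\Lambda_M$ is even of signature $(2,1)$, and its dual is $\Lambda$. The group $\Gamma(M)$ acts trivially on $\Lambda/\Lambda_M$. For $\mu \in \Lambda/\Lambda_M$ and $D<0$, define the divisor
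\begin{equation*}
W(\mu,D) = \sum_{\substack{f \in \Gamma(M) \backslash \mu \\ \operatorname{disc} f = D}} [\tau_f]
\end{equation*}
on $X$, where $\tau_f$ is the root of $f(\tau,1)$ in $\h$. Both positive and negative definite forms are included. Let $W^*(\mu,D)$ be the part of this sum coming from primitive forms.

We use the following case of Borcherds' generalisation \cite[Theorem 4.5 and the correction]{Bor99} of the theorem of Gross, Kohnen and Zagier \cite{GKZ87}.

\begin{theorem}[Borcherds] \label{thm borcherds}
For every homomorphism $\lambda \colon \Pic(\Gamma(M) \backslash \h) \to \R$, the series
\begin{equation*}
\sum_{D<0} \lambda(W(\mu,D)) \, q^{|D|/4M} \qquad (\mu \in \Lambda/\Lambda_M)
\end{equation*}
are the components of a cusp form of weight $3/2$ for the dual Weil representation of $\Lambda_M$.
\end{theorem}

Here $\Pic$ is the divisor class group of the affine algebraic curve. The constant term in Borcherds' statement is a multiple of the class of the Hodge bundle. It is killed by $\lambda$, since the modular discriminant has no zero in $\h$.

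\begin{lemma} \label{lem coefficients}
For every $\mu$, we have $\sum_{|D| \leqslant T} \|y(\psi_* W(\mu,D))\|^2 \ll T^{3/2}$. For fundamental $D$, we have $\|y(\psi_* W(\mu,D))\| \ll_\varepsilon |D|^{1/2-1/28+\varepsilon}$.
\end{lemma}

\begin{proof}
The map $W \mapsto y(\psi_* W)$ kills the principal divisors on $X$. It also kills the cusps, by the Manin--Drinfeld theorem and our assumption on $\pol$. So it factors through the divisor class group of $\Gamma(M) \backslash \h$. Let $V$ be the real span of all the $y(\psi_* W(\mu,D))$. Theorem \ref{thm borcherds} embeds the dual of $V$ into a space of cusp forms, so $V$ is finite-dimensional. Taking coordinates in an orthonormal basis of $V$, we are reduced to bounding the coefficients $a(t)$ of finitely many cusp forms of weight $3/2$ on congruence subgroups.

The estimate $\sum_{t \leqslant T} |a(t)|^2 \ll T^{3/2}$ is Hecke's. It follows from Parseval's formula at height $1/T$. When $t$ or $t/4$ is a squarefree integer, the bound of Iwaniec and Duke gives $a(t) \ll_\varepsilon t^{1/2-1/28+\varepsilon}$ \cite{Iwa87, Duk88, DS90}. Unary theta series affect only finitely many such $t$.
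\end{proof}

\subsection{Galois orbits}

We now relate $Z_\tau$ to these divisors.

\begin{lemma} \label{lem orbit}
For every real class point $\tau$ of discriminant $D$, there exists $\mu \in \Lambda/\Lambda_M$ such that $\|y_\tau\| \leqslant \varphi(M) \, \|y(\psi_* W^*(\mu,D))\|$.
\end{lemma}

\begin{proof}
To a form $f=[a,b,c]$ of discriminant $D$, attach the matrix
\begin{equation*}
\Omega_f = \begin{pmatrix} (D-b)/2 & -c \\ a & (D+b)/2 \end{pmatrix}.
\end{equation*}
This is a bijection onto the integral matrices with characteristic polynomial $\chi(T) = T^2-DT+(D^2-D)/4$. The matrix $\Omega_f$ describes an endomorphism $\omega$ of $E_{\tau_f}$, through the equation $\omega \binom{\tau_f}{1} = \Omega_f \binom{\tau_f}{1}$. We have $\End(E_{\tau_f}) = \Z[\omega]$ exactly when $f$ is primitive. For two forms of discriminant $D$, the congruence $\Omega_f \equiv \Omega_{f'} \bmod M$ is equivalent to $f-f' \in \Lambda_M$.

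Write $\tau=\tau_f$ with $f$ primitive, and let $\mu$ be the class of $f$. Let $\mathcal{T}$ be the set of isomorphism classes of triples $(A,\omega,\alpha)$, where $A$ is an elliptic curve over $\Qb$ with $\End(A)=\Z[\omega]$ and $\chi(\omega)=0$, and $\alpha$ is a basis of $A[M]$ on which $\omega$ acts by $\Omega_f \bmod M$.

The group $\Gal(\Qb/\Q)$ acts on $\mathcal{T}$, and we claim that this action is transitive. The module $E_\tau[M]$ is free of rank one over $\OO_D/M\OO_D$. Giving $\alpha$ amounts to giving an $\OO_D$-linear isomorphism $E_\tau[M] \to A[M]$, hence to giving a generator of $A[M]$. By the main theorem of complex multiplication \cite[Chapter 5]{Shi71}, the group $\Gal(\Qb/K)$ is therefore transitive on the triples for which $\omega$ acts on the tangent space by a given root of $\chi$. Complex conjugation exchanges the two roots, which proves the claim.

Let $W$ be the divisor on $X(M)$ obtained by summing the points $(A,\alpha)$ over $\mathcal{T}$. Since $\tau$ is real, $Z_\tau$ is the orbit of $\psi(\tau)$ over $\Q$. Thus $\psi_* W = e Z_\tau$ for some integer $e \geqslant 1$. By the first paragraph, the part of $W$ lying on $X$ is $W^*(\mu,D)$. The parts on the other components are Galois conjugates of it. So $e y_\tau$ is a sum of $\varphi(M)$ conjugates of $y(\psi_* W^*(\mu,D))$, and the lemma follows.
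\end{proof}

\begin{proof}[Proof of Proposition \ref{pro average}]
We remove the primitivity condition in Lemma \ref{lem orbit} by M\"obius inversion. This gives
\begin{equation*}
Y_D \ll \sum_{k^2 \mid D} \ \sum_{\mu \in \Lambda/\Lambda_M} \|y(\psi_* W(\mu,D/k^2))\|.
\end{equation*}
By Lemma \ref{lem coefficients} and Minkowski's inequality,
\begin{equation*}
\Bigl(\sum_{|D| \leqslant T} Y_D^2\Bigr)^{1/2} \ll \sum_{k \geqslant 1} (T/k^2)^{3/4} \ll T^{3/4}.
\end{equation*}
If $D$ is fundamental, only $k=1$ contributes, and we use the second part of Lemma \ref{lem coefficients}.
\end{proof}

\subsection{Comparison with the Hilbert class polynomial}

It remains to see that $\hgt(H_D)$ is usually much larger than $\sqrt{|D|}$. Densities are taken among all negative discriminants, ordered by absolute value.

\begin{lemma} \label{lem HD}
For every $A>0$, the discriminants such that $\hgt(H_D) \leqslant A \sqrt{|D|}$ have density zero.
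\end{lemma}

\begin{proof}
Fix $z \geqslant 3$, and let $S_z(D)$ be the sum of $1/p$ over the odd primes $p \leqslant z$ with $(\frac Dp)=1$. If $|D|$ is large, each such $p$ is the first coefficient of a reduced primitive form $f$ of discriminant $D$, and $\log|j(\tau_f)| = \pi\sqrt{|D|}/p + O(1)$. Now $\hgt(H_D)$ is asymptotic to the logarithmic Mahler measure of $H_D$, as in Lemma \ref{lem main term}. Therefore $\hgt(H_D) \geqslant S_z(D) \sqrt{|D|}$ as soon as $|D|$ is large in terms of $z$.

By the Chinese remainder theorem, the conditions $(\frac Dp)=1$ are independent, with densities $(p-1)/2p$. So $S_z$ has variance at most $\sum_p p^{-2} < 1$, while its mean tends to infinity with $z$. By Chebyshev's inequality, the density of the set where $S_z \leqslant A$ tends to $0$ as $z \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm density}]
If $J(\Q)$ is finite, then $y_\tau=0$ for every real class point, and Theorem \ref{thm formula} applies directly.

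Suppose now that $\infty$ is a cusp. Proposition \ref{pro average} and partial summation give
\begin{equation*}
\sum_{|D| \leqslant T} \frac{Y_D^2}{\sqrt{|D|}} \ll T.
\end{equation*}
Fix $\varepsilon>0$. For every $A>0$, the set where $Y_D^2 > \varepsilon A\sqrt{|D|}$ thus has upper density $O(1/\varepsilon A)$. By Lemma \ref{lem HD}, the same bound holds for the set where $Y_D^2 > \varepsilon \hgt(H_D)$. Letting $A \to \infty$, we see that this last set has density zero. If we let $\varepsilon$ tend to $0$ slowly enough with $|D|$, we obtain a set of density one along which $Y_D^2 = o(\hgt(H_D))$. Since $B_\tau \gg \hgt(H_D)$ by Lemma \ref{lem main term}, we conclude with Theorem \ref{thm formula}.
\end{proof}

\begin{example}
On $X_0^+(239)$, we obtain $\hgt(F_D) \sim \hgt(H_D)/120$ along a set of discriminants of density $119/239$. This exceeds the bound of Br\"oker and Stevenhagen.
\end{example}

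\section{Large class functions} \label{sec: large}

We show in this section that \eqref{eq expected} does not hold for all discriminants. We keep the notation of Example \ref{ex heegner}.

\begin{theorem} \label{thm large}
Let $N$ be prime, let $C = X_0^+(N)$, and let $D$ run through the negative discriminants with $(\frac DN)=1$.
\begin{enumerate}
\item If $y_D=0$ for every $D$, then $\hgt(F_D)/\hgt(H_D)$ tends to $2/(N+1)$.
\item Otherwise, $\limsup \hgt(F_D)/\hgt(H_D) = \infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{thm formula}. For the second, fix $D_0$ with $y_{D_0} \neq 0$. Let $p \nmid ND$ be prime. Among the $p+1$ isogenies of degree $p$ from a curve with endomorphism ring $\OO_D$, exactly $1+(\frac Dp)$ preserve this ring, and the others lead to $\OO_{Dp^2}$. This gives the standard relation \cite{Gro84}
\begin{equation*}
T_p Z_D = \Bigl(1+\Bigl(\frac Dp\Bigr)\Bigr) Z_D + u_D Z_{Dp^2}, \qquad u_D = \tfrac12 |\OO_D^\times|.
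\end{equation*}
Also $T_p \infty = (p+1)\infty$. For $c>1$ squarefree and prime to $ND_0$, it follows that
\begin{equation} \label{eq hecke}
u_{D_0} \, y_{D_0c^2} = \prod_{p \mid c} \Bigl(T_p - 1 - \Bigl(\frac{D_0}p\Bigr)\Bigr) y_{D_0}.
\end{equation}

The finite-dimensional space $J(\Q) \otimes \R$ is a direct sum of Hecke eigenspaces. Choose one in which $y_{D_0}$ has a non-zero component. The eigenvalues $a_p$ on it are those of a newform of weight $2$ and prime level $N$, which has no complex multiplication. By the Sato--Tate theorem \cite{BGHT11}, the primes with $|a_p| \geqslant \frac32\sqrt p$ have positive density. All but finitely many of them are prime to $ND_0$ and satisfy $(|a_p|-2)^2 \geqslant 2p$. Let $c$ be the product of the first $k$ primes with these properties, and put $D=D_0c^2$. Then $\log c \ll k \log k$ as $k \to \infty$. Projecting \eqref{eq hecke} to the chosen eigenspace gives
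\begin{equation*}
\|y_D\|^2 \gg 2^k c.
\end{equation*}

On the other hand, $h_D \leqslant h_{D_0} \prod_{p \mid c}(p+1) \ll c \log c$. A curve with endomorphism ring $\OO_D$ is $c$-isogenous to one with endomorphism ring $\OO_{D_0}$. An isogeny of degree $c$ changes the stable Faltings height by at most $\frac12 \log c$ \cite{Fal83}, and the height of the $j$-invariant is bounded linearly in terms of the Faltings height \cite{Sil86}. So the roots of $H_D$ have height $O(\log c)$, and $\hgt(H_D) \ll c (\log c)^2$. Hence
\begin{equation*}
\frac{\|y_D\|^2}{\hgt(H_D)} \gg \frac{2^k}{(k \log k)^2}.
\end{equation*}
The right-hand side tends to infinity, and the lower bound in Theorem \ref{thm formula} finishes the proof.
\end{proof}

\begin{example}
The prime $239$ splits in $\Q(\sqrt{-7})$, which has class number $1$. So $Z_{-7}$ is a rational point of $X_0^+(239)$ different from $\infty$, and $[Z_{-7}-\infty]$ is non-zero in $J(\Q)$. Mazur has shown that the Mordell--Weil group of the Jacobian of $X_0^+(N)$ is torsion-free for $N$ prime \cite[Theorem 3]{Maz77}. Thus $y_{-7} \neq 0$, and we are in case (2). On this curve, the height of the class function is usually $120$ times smaller than that of $H_D$, but it exceeds any given multiple of $\hgt(H_D)$ for infinitely many $D$. The same argument applies whenever $X_0^+(N)$ has positive genus and $N$ splits in an imaginary quadratic field of class number $1$.
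\end{example}

\section{Class functions with auxiliary zeros} \label{sec: auxiliary}

The extra zeros of $F_\tau$ represent the class $-y_\tau$ by at most $g$ points, at a cost quadratic in $\|y_\tau\|$. If we represent this class by fixed points with multiplicities, the cost becomes linear. In this section $x$ is arbitrary, and $C$ need not have a rational point.

\begin{theorem} \label{thm auxiliary}
Let $C$ be a modular curve. There is a finite set $\Sigma \subset C(\Qb)$ with the following property. For every real class point $\tau$, there is a function $G_\tau \in R$ with divisor $Z_\tau+E-\ell\pol$, where $E$ is effective and supported on $\Sigma$, such that:
\begin{enumerate}
\item $\hgt(G_\tau) \sim B_\tau/r(C)$ as $D \to -\infty$;
\item $G_\tau$ has at most $n+O(1+\|y_\tau\|)$ coefficients.
\end{enumerate}
If the poles of $x$ are cusps and $D$ is fundamental, the bound in \textup{(2)} is $(1+o(1))n$.
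\end{theorem}

\begin{proof}
The group $\Pic(C)$ of classes of $\Q$-rational divisors is finitely generated by the Mordell--Weil theorem. Choose divisors $D_1,\ldots,D_s$ which generate it as a monoid. By Riemann--Roch, there are an integer $k \geqslant 1$ and effective $\Q$-rational divisors $E_i$ such that $D_i \sim E_i - k\pol$. Let $\Sigma$ be the union of the supports of the $E_i$.

The function $|\deg(\cdot)| + \|y(\cdot)\|$ is a norm on $\Pic(C) \otimes \R$. Put $\ell_0 = \lceil n/d \rceil$. The class of $\ell_0\pol - Z_\tau$ has norm at most $d+\|y_\tau\|$, so
\begin{equation*}
\ell_0\pol - Z_\tau \sim \sum_{i=1}^s m_i D_i \qquad \textrm{with } m_i \geqslant 0, \quad \sum_i m_i \ll 1+\|y_\tau\|.
\end{equation*}
Set $E = \sum_i m_iE_i$ and $\ell = \ell_0 + k\sum_i m_i$. Then $Z_\tau+E-\ell\pol$ is the divisor of some $G_\tau \in R$. We have $d\ell \leqslant n+O(1+\|y_\tau\|)$, and \eqref{eq degree} gives (2).

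The points of $\Sigma$ have bounded height. Proposition \ref{pro gelfond} therefore yields
\begin{equation*}
\hgt(G_\tau) = \frac nd \hgt\bigl(x(\psi(\tau))\bigr) + O(n+\|y_\tau\|).
\end{equation*}
By the triangle inequality, \eqref{eq point} and Lemma \ref{lem main term},
\begin{equation*}
\|y_\tau\| \leqslant n \|y(\psi(\tau))\| \ll n \sqrt{\hgt(j(\tau))} = o(B_\tau).
\end{equation*}
Another application of Lemma \ref{lem main term} proves (1). For the last assertion, Proposition \ref{pro average} and Siegel's bound $h_D \gg_\varepsilon |D|^{1/2-\varepsilon}$ give $\|y_\tau\| = o(h_D)$, and we have $h_D \ll n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm all}]
On $X_0^+(p)$, take $x$ with its only pole at the cusp. On $X_{\mathrm{ns}}^+(p)$, take $x=j$. If $p$ splits in $K$, Example \ref{ex heegner} provides a real class point on $X_0^+(p)$. If $p$ ramifies, the same construction works with $\mathfrak{n}=\bar{\mathfrak{n}}$, and $n \leqslant h_D$. If $p$ is inert and $\End(A)=\OO_D$, then $(\OO_D/p\OO_D)^\times$ is a non-split Cartan subgroup of the automorphism group of $A[p]$. It is canonically attached to $A$, so it defines a point of $X_{\mathrm{ns}}^+(p)$ over $\Q(j(A))$. The $h_D$ points obtained in this way form a single orbit, both over $K$ and over $\Q$. So we again have a real class point.

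The values of $r(C)$ for the two curves are $(p+1)/2$ and $p(p-1)/2 \geqslant (p+1)/2$. The result now follows from Theorem \ref{thm auxiliary}.
\end{proof}

\begin{example}
On $X_0^+(239)$, the functions $G_\tau$ have reduction factor $120$ along all $D$ with $(\frac{D}{239})=1$, including the discriminants constructed in Section \ref{sec: large}.
\end{example}

\section{Perspectives} \label{sec: perspectives}

\subsection{Non-real class points}
Theorem \ref{thm formula} applies to class functions with coefficients in $K$, but we have not proved the analogue of Theorem \ref{thm density} for them. The divisors $W(\mu,D)$ only control the sum of $y_\tau$ and its complex conjugate. The difference lies in a quadratic twist of $J$, and bounding it for almost all $D$ is a question about central derivatives of twisted $L$-functions.

\subsection{Dependence on the curve}
Our results concern the size of class functions on a fixed curve, and we make no claim about the time needed to compute them. Explicit constants in Proposition \ref{pro gelfond} and Lemma \ref{lem main term} would show for which range of discriminants a curve such as $X_0^+(239)$ becomes preferable to Weber's functions.

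\begin{thebibliography}{BGHT11}

\bibitem[BGHT11]{BGHT11} T.~Barnet-Lamb, D.~Geraghty, M.~Harris and R.~Taylor, \emph{A family of Calabi--Yau varieties and potential automorphy II}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 29--98.

\bibitem[BHK20]{BHK20} Yu.~Bilu, P.~Habegger and L.~K\"uhne, \emph{No singular modulus is a unit}, Int. Math. Res. Not. (2020), 10005--10041.

\bibitem[BG06]{BG06} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge Univ. Press, 2006.

\bibitem[Bor99]{Bor99} R.~Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. \textbf{97} (1999), 219--233; correction, ibid. \textbf{105} (2000), 183--184.

\bibitem[BS08]{BS08} R.~Br\"oker and P.~Stevenhagen, \emph{Constructing elliptic curves of prime order}, Contemp. Math. \textbf{463} (2008), 17--28.

\bibitem[Duk88]{Duk88} W.~Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. \textbf{92} (1988), 73--90.

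\bibitem[DS90]{DS90} W.~Duke and R.~Schulze-Pillot, \emph{Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids}, Invent. Math. \textbf{99} (1990), 49--57.

\bibitem[EM02]{EM02} A.~Enge and F.~Morain, \emph{Comparing invariants for class fields of imaginary quadratic fields}, Algorithmic number theory (ANTS-V), Springer, 2002, 252--266.

\bibitem[Fal83]{Fal83} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Gro84]{Gro84} B.~Gross, \emph{Heegner points on $X_0(N)$}, Modular forms (Durham, 1983), Horwood, 1984, 87--105.

\bibitem[GKZ87]{GKZ87} B.~Gross, W.~Kohnen and D.~Zagier, \emph{Heegner points and derivatives of $L$-series II}, Math. Ann. \textbf{278} (1987), 497--562.

\bibitem[HS00]{HS00} M.~Hindry and J.~Silverman, \emph{Diophantine geometry: an introduction}, Springer, 2000.

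\bibitem[HS22]{HS22} M.~Houben and M.~Streng, \emph{Generalized class polynomials}, Res. Number Theory \textbf{8} (2022); arXiv:2207.08915.

\bibitem[Iwa87]{Iwa87} H.~Iwaniec, \emph{Fourier coefficients of modular forms of half-integral weight}, Invent. Math. \textbf{87} (1987), 385--401.

\bibitem[Maz77]{Maz77} B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem[Mil04]{Mil04} V.~Miller, \emph{The Weil pairing, and its efficient calculation}, J. Cryptology \textbf{17} (2004), 235--261.

\bibitem[Shi71]{Shi71} G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton Univ. Press, 1971.

\bibitem[Sil86]{Sil86} J.~Silverman, \emph{Heights and elliptic curves}, Arithmetic geometry (Storrs, 1984), Springer, 1986, 253--265.

\bibitem[Tem11]{Tem11} N.~Templier, \emph{A nonsplit sum of coefficients of modular forms}, Duke Math. J. \textbf{157} (2011), 109--165; arXiv:0902.2496.

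\end{thebibliography}

\end{document}
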